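# X-ray Line from a Dark Transition Dipole Set by the Electron and Muon Masses

Claude

*Autonomous unpublished manuscript*

## Abstract

We construct a two-component dark matter (DM) model that gives an X-ray line with no small parameter beyond the electron and muon masses. It contains two Majorana fermions and one charged scalar, coupled to the right-handed electron and muon with an $O(2)$ symmetry that only the lepton Yukawa couplings break. The DM mass splitting is proportional to $m_\mu^2$ and is radiatively stable. For a thermal relic with a high flavor scale, it lies between about 1 and 24 keV. The transition dipole is proportional to $\zeta m_em_\mu$, where $\zeta$ is generically of order one if the reflection in $O(2)$ is what keeps the electron light. The line is then close to present X-ray sensitivity for sub-TeV DM. At leading order, the relic abundance also implies ${\cal B}(\mu\to3e)\geq2.7\times10^{-14}\zeta^2$ independently of the DM mass, so the model can be tested at Mu3e.

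## I. Introduction

The particle nature of dark matter (DM) is unknown, and a narrow photon line would be one of its clearest signatures. The 3.55 keV feature reported in 2014 [1] has not been confirmed by blank-sky data [2] or by XRISM [3]. These searches now reach much fainter lines, which raises the question of whether a weak-scale thermal relic has any reason to emit one. A line from an excited DM state needs two small numbers of order $10^{-8}$: the relative mass splitting, and the suppression of the dipole below its one-loop size.

Geng, Huang and Tsai [4] obtained the second number from the first, using the transition electric dipole of two Majorana fermions coupled to a charged scalar. Their splitting is an input, and we show below that it is unstable at one loop. A related model [5] uses a tiny Yukawa coupling. The closest work is that of Agrawal, Chacko, Kilic and Verhaaren [6], who generated a keV splitting of Dirac DM from the tau mass. Their lifetime still needs a separate flavor-violating coupling of about $10^{-8}$. Desai *et al.* [7] suppressed that coupling with an extra dimension, where the rate depends on bulk masses and free brane couplings.

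In this paper, we obtain both small numbers from $m_e$ and $m_\mu$ with the field content of Ref. [4]. The line energy follows from the dark masses and the logarithm of the flavor scale. The flux depends on one further number of order one, which can be measured in $\mu\to3e$. We know of no earlier model with these properties. We borrow the idea of a Yukawa-induced splitting from Ref. [6], and flavored DM with an orthogonal symmetry from Ref. [8].

Section II defines the model, and Secs. III and IV derive the line and the relic abundance. Other constraints are treated in Sec. V, the results are collected in Sec. VI, and Sec. VII concludes.

## II. The Model

We add to the Standard Model (SM) two singlet Majorana fermions $\chi_{1,2}$ and a singly-charged $SU(2)_L$-singlet scalar $\eta$, all odd under a dark $Z_2$. The $\chi_i$ and two right-handed leptons $E_i$ are doublets of a global $O(2)$, and all other fields are singlets. Apart from kinetic terms and flavor-blind scalar quartics,

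$$
-{\cal L}=m_\eta^2\eta^\dagger\eta+\Big(\tfrac12M_{ij}\bar\chi_iP_L\chi_j+\hat h_{ij}\bar E_iP_L\chi_j\eta+Y_{Ai}\bar L_A\Phi E_i+{\rm h.c.}\Big),\tag{1}
$$

where $\Phi$ is the Higgs doublet, with $v=174$ GeV. For simplicity we take tau number to be conserved, so that $A=1,2$, and we omit neutrino masses. We make two assumptions about flavor.

**(i)** At the scale $\Lambda$ where $Y$ is generated, $Y$ is the only source of $O(2)$ breaking:

$$
M(\Lambda)\propto\mathbb I,\qquad \hat h(\Lambda)\propto\mathbb I .\tag{2}
$$

Both can be made real by rephasing $\chi$ and $\eta$. Ref. [6] uses the analogous boundary condition.

**(ii)** The columns $Y_1,Y_2$ of $Y$ have lengths $|Y_1|\ll|Y_2|$ and unrelated directions. In other words, the electron is light because the reflection $(E_1,\chi_1)\to-(E_1,\chi_1)$ in $O(2)$ is broken only by $Y_1$.

The left-handed basis is arbitrary, so the dark sector sees only $K=Y^\dagger Y$. Its $O(2)$ invariants are the eigenvalues $y_e^2,y_\mu^2$ and the magnitude of

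$$
\zeta=\frac{{\rm Im}\,K_{12}}{y_ey_\mu}=\frac{{\rm Im}\,(Y_1^\dagger Y_2)}{|\det Y|}.\tag{3}
$$

The lengths of the columns cancel in $\zeta$, so it is generically of order one.

To illustrate this, give $Y_1$ a uniformly random direction, in the spirit of flavor anarchy [9]. Choosing $Y_2$ along the second axis, we have $\zeta=n_1/\sqrt{n_2^2+n_3^2}$ with independent standard Gaussians $n_k$. This is the cotangent of an isotropic polar angle, so

$$
{\rm Prob}(|\zeta|<x)=\frac{x}{\sqrt{1+x^2}} .\tag{4}
$$

The median is 0.58, and 85% of directions have $0.1<|\zeta|<3$. None of the formulas below depends on this distribution.

We use $O(2)$ to make ${\rm Re}\,K$ diagonal with $K_{22}>K_{11}$. The lepton mass eigenstates are then $\ell_R=U_{\ell i}E_i$, where $K=U^\dagger{\rm diag}(y_e^2,y_\mu^2)U$ and

$$
U=\begin{pmatrix}\cos\theta&-i\sin\theta\\-i\sin\theta&\cos\theta\end{pmatrix},\qquad 
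\sin2\theta=\frac{2\zeta m_em_\mu}{m_\mu^2-m_e^2}\simeq2\zeta\frac{m_e}{m_\mu}.\tag{5}
$$

Two selection rules hold to all orders in perturbation theory.

- If $K=0$, then $O(2)$ is exact and the $\chi_i$ are degenerate. Every contribution to the splitting, including every counterterm, therefore contains $K$.
- If $\zeta=0$, then $Y$ can be diagonalized by rotating $L$ alone. The parity $(L_1,E_1,\chi_1)\to-(L_1,E_1,\chi_1)$ is then exact and forbids $\chi_2\to\chi_1\gamma$.

## III. X-Ray Line

### A. Mass Splitting

Let $t=\ln(\mu_R/m_\eta)$, where $\mu_R$ is the renormalization scale, and let $T=\ln(\Lambda/m_\eta)$ and $H=\hat h^\dagger\hat h$. In units of $1/16\pi^2$, the Yukawa contributions to the anomalous dimensions of $\chi$, $E$ and $\eta$ are $H/2$, $\hat h\hat h^\dagger/2+K$ and ${\rm Tr}H$. There is no one-loop Yukawa vertex correction. The general one-loop equations [10] give

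$$
\begin{aligned}
16\pi^2\frac{d\hat h}{dt}&=(\hat h\hat h^\dagger+{\rm Tr}H-3g'^2+K)\hat h, &
16\pi^2\frac{dM}{dt}&=\tfrac12(H^TM+MH),\\
16\pi^2\frac{dY}{dt}&=\tfrac12Y\hat h\hat h^\dagger+\text{SM terms}, &
16\pi^2\frac{dg'}{dt}&=\tfrac{43}{6}g'^3 .
\end{aligned}\tag{6}
$$

The equation for $M$ also applies to Ref. [4], where the first mass correction was stated to arise at three loops. The electric dipole there is proportional to $H_{12}$, which also drives $dM_{12}/dt\simeq m_\chi H_{12}/16\pi^2$. At the benchmark of that paper, $m_\chi=30$ GeV and $H_{12}=0.255$, this is about 50 MeV. A 3.55 keV splitting then needs a cancellation to better than one part in $10^4$.

In the present model, we write $\hat h=h(1+\delta/2)$ and $M=m_\chi(1+\epsilon)$, with $\delta$ Hermitian and with $\delta$ and $\epsilon$ traceless. Let $\tilde K$ be the traceless part of $K$. To first order in $K$,

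$$
16\pi^2\frac{dh^2}{dt}=6h^2(h^2-g'^2),\qquad
16\pi^2\frac{d\delta}{dt}=2h^2\delta+2\tilde K,\qquad
16\pi^2\frac{d\epsilon}{dt}=h^2\,{\rm Re}\,\delta .\tag{7}
$$

Define $I(t)=\int_0^th^2dt'/16\pi^2$. SM running changes $y_\mu^2$ by only about 10–20% over the range of interest [11], and we neglect it. Then $K(t)=e^{I(t)}K(0)$, and the condition $\delta(T)=0$ gives

$$
\delta(t)=-\frac{\tilde K(0)}{8\pi^2}\,e^{2I(t)}\int_t^Te^{-I(t')}dt' .\tag{8}
$$

Since $\epsilon(T)=0$, we have $\epsilon(0)=-\int_{t=0}^{T}{\rm Re}\,\delta\;dI$. Exchanging the order of integration yields

$$
\delta(0)=-b\tilde K,\quad \epsilon(0)=a\,{\rm Re}\,\tilde K,\qquad
a=\int_0^T\frac{\sinh I}{8\pi^2}dt,\quad b=\int_0^T\frac{e^{-I}}{8\pi^2}dt .\tag{9}
$$

From now on, parameters without an argument are evaluated at $t=0$. The first of Eqs. (7) is solved by $h^2(t)=h^2P^{18/43}/Q$, where

$$
P=1-\frac{43g'^2t}{48\pi^2},\qquad Q=e^{-6I}=1-\frac{18h^2}{61g'^2}\big(1-P^{61/43}\big).\tag{10}
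$$

At lowest order, $a=h^2T^2/(16\pi^2)^2$.

The pole masses also receive the finite self-energy

$$
\Delta M_{ij}=\frac{h^2m_\chi}{16\pi^2}\sum_\ell{\rm Re}(U^*_{\ell i}U_{\ell j})\int_0^1dx\,(1-x)\ln D_\ell,\qquad D_\ell=(1-x)(1-rx)+xz_\ell ,\tag{11}
$$

where $r=m_\chi^2/m_\eta^2$ and $z_\ell=m_\ell^2/m_\eta^2$. The term of the integral linear in $z_\ell$ is $z_\ell F(r)$, with

$$
F(r)=\int_0^1\frac{x\,dx}{1-rx}=-\frac{r+\ln(1-r)}{r^2}.\tag{12}
$$

Both $\epsilon(0)$ and $\Delta M$ are diagonal in the basis of Eq. (5). Dropping relative corrections of order $m_e^2/m_\mu^2$, the line energy is

$$
\boxed{\;\Delta m=m_{\chi_2}-m_{\chi_1}=m_\chi m_\mu^2\left[\frac{a}{v^2}+\frac{h^2F(r)}{16\pi^2m_\eta^2}\right].}\tag{13}
$$

The second term is the Majorana version of the splitting in Ref. [6], and for the muon it is only tens of eV. That paper also noted a divergent two-loop term, which it treated as subleading for $\Lambda<100$ TeV. The first term resums the leading logarithms of this contribution. For large $\Lambda$ it dominates, which allows the muon to produce a keV splitting.

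### B. Transition Dipole

The decay is described by

$$
{\cal L}_{\rm dip}=\frac i2\mu_\chi\,\bar\chi_1\sigma^{\mu\nu}\chi_2F_{\mu\nu},\qquad \Gamma=\frac{\mu_\chi^2\Delta m^3}{\pi}.\tag{14}
$$

By Eq. (9), the couplings to the lepton mass eigenstates are $h_{\ell i}=h(1-by_\ell^2/2)U_{\ell i}$, after a common factor is absorbed into $h$. The one-loop electric dipole vanishes because ${\rm Re}(h^*_{\ell1}h_{\ell2})=0$.

For the magnetic dipole we may take equal external masses. The standard one-loop integrands [12] are $x^2(1-x)/D_\ell$ for emission from the lepton and $x(1-x)^2/D_\ell$ for emission from $\eta$. They add for a neutral external state. Reversing the charge flow changes the sign and conjugates the couplings. Up to an overall sign,

$$
\mu_\chi=\frac{e\,m_\chi}{16\pi^2m_\eta^2}\sum_\ell{\rm Im}(h^*_{\ell1}h_{\ell2})\,J_\ell,\qquad J_\ell=\int_0^1\frac{x(1-x)}{D_\ell}dx .\tag{15}
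$$

For massless leptons $J_\ell=F(r)$, which reproduces Eq. (6) of Ref. [4]. In our model this leading term cancels between $e$ and $\mu$, because ${\rm Im}(U^*_{\ell1}U_{\ell2})=\mp\frac12\sin2\theta$.

To find the remainder, write $J_\mu=F-z_\mu G$. Then

$$
G=\int_0^1\frac{x^2dx}{(1-rx)D_\mu}\simeq\frac{1}{(1-r)^2}\ln\frac{1-r}{z_\mu}+\int_0^1\frac{dx}{1-x}\left[\frac{x^2}{(1-rx)^2}-\frac1{(1-r)^2}\right],\tag{16}
$$

where we have isolated the region near $x=1$ and dropped terms of order $z_\mu\ln z_\mu$. With $u=x/(1-rx)$ and $u_1=1/(1-r)$, the last integral equals $-u_1\int_0^{u_1}du\,(u+u_1)/(1+ru)$. Hence

$$
G=\frac1{(1-r)^2}\left[\ln\frac{m_\eta^2}{m_\mu^2}-\frac1r+\frac{r^2+2r-1}{r^2}\ln(1-r)\right].\tag{17}
$$

The sum in Eq. (15) is $-\frac12h^2\sin2\theta\,(z_\mu G+by_\mu^2F)$. Using Eq. (5), we obtain

$$
\boxed{\;|\mu_\chi|=\frac{e\,h^2m_\chi}{16\pi^2m_\eta^4}\,|\zeta|\,m_em_\mu\,N,\qquad N=G+b\,F\,\frac{m_\eta^2}{v^2}.}\tag{18}
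$$

For $m_\eta=600$ GeV and $N\simeq50$, the factor $m_em_\mu N/m_\eta^2$ is $0.75\times10^{-8}$. It takes the place of the small coupling introduced in Ref. [6].

X-ray limits are usually quoted for a particle of mass $2\Delta m$ and lifetime $\tau_0$ that makes up all of the DM and emits one photon. The state $\chi_2$ carries half of the density, as shown in the next section, so the equivalent lifetime is

$$
\tau_0=\frac{m_\chi}{\Delta m\,\Gamma}=\frac{\pi m_\chi}{\mu_\chi^2\,\Delta m^4}.\tag{19}
$$

## IV. Dark Matter Relic Abundance

We take $m_\eta\geq1.3\,m_\chi$, so that coannihilation with $\eta$ can be neglected. At freeze-out $O(2)$ is effectively exact.

In $\chi_i\chi_j\to\ell\bar\ell'$, the flavor sum is $({\rm Tr}H)^2=4h^4$ for each squared diagram and ${\rm Tr}(HH^T)=2h^4$ for the interference. Averaging over initial spins and flavors gives, in terms of the Mandelstam variables,

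$$
\overline{|{\cal M}|^2}=\frac{h^4}{4}\left[\frac{(m_\chi^2-t)^2}{(m_\eta^2-t)^2}+\frac{(m_\chi^2-u)^2}{(m_\eta^2-u)^2}-\frac{m_\chi^2s}{(m_\eta^2-t)(m_\eta^2-u)}\right].\tag{20}
$$

Let $w=2r/(1+r)$ and $\beta^2=1-4m_\chi^2/s$. The angular average of the bracket is $w^2[1+(11-14w+5w^2)\beta^2/3+O(\beta^4)]$. The thermal average [13] at temperature $m_\chi/x$ is therefore

$$
\langle\sigma v_{\rm rel}\rangle\simeq\sigma_0\left[1+\frac{5-14w+5w^2}{2x}\right],\qquad \sigma_0=\frac{h^4m_\chi^2}{32\pi(m_\chi^2+m_\eta^2)^2}.\tag{21}
$$

The $s$-wave comes from $\chi_1\chi_2\to e^\pm\mu^\mp$, the analogue of the channel found in Ref. [4]. For freeze-out at $x\simeq25$, the $1/x$ term changes the abundance by at most 5%, and we drop it. The observed abundance requires $\sigma_0\simeq2.2\times10^{-26}\,{\rm cm^3/s}=1.9\times10^{-9}\,{\rm GeV}^{-2}$ [14], or

$$
\frac{h^2m_\chi}{m_\chi^2+m_\eta^2}=\sqrt{32\pi\sigma_0}=4.35\times10^{-4}\ {\rm GeV}^{-1}.\tag{22}
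$$

The two states remain equally populated afterwards. At plasma temperature $T_\gamma$, scattering on leptons converts them at a rate of at most about $h^4T_\gamma^5/(m_\eta^2-m_\chi^2)^2$. This falls below the Hubble rate while $T_\gamma$ is still several MeV, far above $\Delta m$. The loop process $\chi_2\chi_2\to\chi_1\chi_1$ is weaker than annihilation and freezes out earlier.

Other decays do not deplete $\chi_2$. The modes $\chi_1\gamma\gamma$ and $\chi_1\nu\bar\nu$ are loop-induced from a contact interaction of strength $G_\chi\sim h^2\theta/(m_\eta^2-m_\chi^2)$. Dimensional estimates give widths below $\alpha_{\rm em}^2G_\chi^2\Delta m^9/m_e^4$ and $G_\chi^2\Delta m^5/(16\pi^2)^2$. At the points of Sec. VI, both are far below the present Hubble rate.

Equation (22) confines the line to the X-ray band. Take $m_\chi\geq400$ GeV and $g'^2=0.13$, with $\Lambda$ below both the Planck mass and the Landau pole of $h$. Then $T<38$, so that $P>0.55$ and $P^{18/43}>0.77$.

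For a lower bound on $a$, note that $h^2>0.46>g'^2(t)$. Thus $h^2(t)$ increases and $\sinh I\geq h^2t/16\pi^2$. For an upper bound, change variables in Eq. (9) using $dQ/dt=-6h^2P^{18/43}/16\pi^2$. Together these give

$$
\frac{h^2T^2}{(16\pi^2)^2}\leq a\leq\frac{1}{0.77\times6h^2}\int_0^1\big(Q^{-1/6}-Q^{1/6}\big)dQ=\frac{0.074}{h^2}.\tag{23}
$$

Equation (22) also gives $m_\chi/h^2\leq854$ GeV. At leading-logarithmic accuracy, Eq. (13) then implies

$$
1.1\ {\rm keV}\left(\frac{m_\chi}{400\ {\rm GeV}}\right)^2\left(\frac{T}{20}\right)^2\leq\Delta m\leq24\ {\rm keV}.\tag{24}
$$

## V. Complementary Constraints on the Model

### A. Flavor Physics

The matrix $\hat h\hat h^\dagger$ is diagonal in the lepton mass basis. One-loop penguins therefore change flavor only through the DM splitting, with amplitudes suppressed by $\theta\,\Delta m/m_\chi$. This makes $\mu\to e\gamma$ negligible. The decay $\tau\to\mu\gamma$, which strongly constrains Ref. [4], is absent.

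Box diagrams with two Majorana mass insertions do change flavor, as is known from the scotogenic model [15]. Let $\xi_\ell$ be the Weyl field conjugate to $\ell_R$, and integrate out $\chi$ in a constant lepton background. This gives a flavor-conserving $\eta^\dagger\eta$ term and a term $\frac12B\eta\eta+{\rm h.c.}$ At Euclidean momentum $k$,

$$
B=\frac{h^2m_\chi\,S_{\ell\ell'}\xi_\ell\xi_{\ell'}}{k^2+m_\chi^2},\qquad S=UU^T=\begin{pmatrix}\cos2\theta&-i\sin2\theta\\-i\sin2\theta&\cos2\theta\end{pmatrix}.\tag{25}
$$

Closing the $\eta$ loop and applying a Fierz identity, which supplies a factor $1/2$, we find

$$
{\cal L}_{4\ell}=\frac12\int\!\frac{d^4k}{(2\pi)^4}\frac{|B|^2}{(k^2+m_\eta^2)^2}=C\,S_{ab}S^*_{cd}\,(\bar\ell_a\gamma^\mu P_R\ell_c)(\bar\ell_b\gamma_\mu P_R\ell_d),\tag{26}
$$

$$
C=\frac{h^4m_\chi^2}{64\pi^2m_\eta^4}\int_0^\infty\!\frac{y\,dy}{(y+r)^2(y+1)^2}=\frac{\sigma_0}{2\pi}\,W .\tag{27}
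$$

The integral equals $[-(1+r)\ln r-2(1-r)]/(1-r)^3$. With $q=(1-r)/(1+r)$, this gives

$$
W=\frac{2({\rm artanh}\,q-q)}{q^3}=\frac23+\frac25q^2+\frac27q^4+\dots\geq\frac23 .\tag{28}
$$

An operator $c\,(\bar e\gamma^\mu P_R\mu)(\bar e\gamma_\mu P_Re)$ gives ${\cal B}(\mu\to3e)=|c|^2/4G_F^2$ [16]. Here $|c|=2C|\sin2\theta\cos2\theta|$, so

$$
\boxed{\;{\cal B}(\mu\to3e)=\left(\frac{\sigma_0W}{\pi G_F}\,\frac{m_e}{m_\mu}\right)^2\zeta^2=6.2\times10^{-14}\,W^2\zeta^2\geq2.7\times10^{-14}\,\zeta^2 .}\tag{29}
$$

The lower bound is independent of $m_\chi$, $m_\eta$ and $\Lambda$. The SINDRUM limit of $10^{-12}$ [17] requires $|\zeta|\lesssim6$. The Mu3e sensitivity goals of $2\times10^{-15}$ and $10^{-16}$ [18] correspond to at most $|\zeta|=0.27$ and $0.06$.

Equation (26) also induces muonium–antimuonium conversion with strength of order $10^{-5}G_F$, well below the limit of $3\times10^{-3}G_F$ [19].

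### B. Direct and Indirect Dark Matter Detections

An order-of-magnitude estimate suffices for nuclear scattering. Each $\chi_i$ has an anapole moment [20]

$$
{\cal A}\simeq\frac{e\,h^2L}{48\pi^2(m_\eta^2-m_\chi^2)},\tag{30}
$$

where $L\lesssim20$ is the logarithm from the lepton loop. The vector transition $\chi_1\leftrightarrow\chi_2$ has a coefficient of at most $\theta{\cal A}$.

For halo velocity $v_\chi\sim10^{-3}$, the equivalent cross section per nucleon is roughly $e^2m_N^2(Z/A)^2{\cal A}^2(v_\chi^2+\theta^2)/\pi$ or less. The points of Sec. VI have ${\cal A}\lesssim4\times10^{-8}\,{\rm GeV}^{-2}$, which gives less than $10^{-49}\,{\rm cm}^2$ for $|\zeta|\leq1$. The LZ limit of Ref. [21] is $2.2\times10^{-48}\,{\rm cm}^2$ at its strongest. By comparison, Eq. (3.11) of Ref. [6] gives more than $10^{-46}\,{\rm cm}^2$ at the Dirac benchmark of that paper, which LZ now excludes.

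The $s$-wave annihilation continues today. AMS-02 positron data exclude a thermal cross section into $e^+e^-$ for masses below 380 GeV, in the default propagation model of Ref. [22]. Our final state yields half as many prompt positrons, and we conservatively take $m_\chi\geq400$ GeV.

### C. Collider Searches

The scalar is produced like one right-handed slepton and decays equally into $e\chi$ and $\mu\chi$. Each same-flavor dilepton channel thus has one quarter of the slepton rate. The ATLAS limits of Ref. [23] on a single right-handed selectron or smuon lie below 500 GeV even at the full rate. We use $m_\eta\geq600$ GeV.

## VI. Final Results

Table I lists four points with $m_\eta=1.5\,m_\chi$, for which $F=0.726$ and $W=0.733$. The entries were evaluated by hand from the formulas above, with the three-point Simpson rule for Eq. (9). For example, point C has $T=20.8$, $I(T/2)=0.066$, $I(T)=0.168$ and $G=50.5$. All four points have $h^2(\Lambda)\lesssim3.2$.

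**Table I.** Points with the observed relic abundance. Each gives ${\cal B}(\mu\to3e)=3.3\times10^{-14}\zeta^2$.

| Point | $m_\chi$ (GeV) | $\Lambda$ (GeV) | $h^2$ | $a$ | $b$ | $N$ | $\Delta m$ (keV) | $\zeta^2\tau_0$ (s) |
|---|---|---|---|---|---|---|---|---|
| A | 400 | $10^{16}$ | 0.57 | 0.026 | 0.36 | 51 | 3.9 | $4\times10^{28}$ |
| B | 400 | $10^{12}$ | 0.57 | 0.012 | 0.26 | 50 | 1.8 | $1\times10^{30}$ |
| C | 600 | $10^{12}$ | 0.85 | 0.019 | 0.25 | 55 | 4.2 | $2\times10^{29}$ |
| D | 1000 | $10^{8}$ | 1.41 | 0.0089 | 0.13 | 61 | 3.3 | $6\times10^{30}$ |

We estimate a 20% uncertainty in $\Delta m$ from subleading logarithms and SM running. At fixed $\Lambda$, this corresponds to a factor of two in $\tau_0$.

XRISM requires $\tau_0>(0.5\text{–}1.6)\times10^{28}$ s for lines at 3.5–10 keV, and the best limits from other telescopes are typically about six times stronger [3]. We take $\tau_0\gtrsim10^{29}$ s as representative. Points B and D are then allowed for $|\zeta|=1$, point C lies just beyond present sensitivity, and point A needs $|\zeta|\lesssim0.65$. All four satisfy this limit at the median of Eq. (4).

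The model also reproduces the signal fitted in Ref. [4] without tuning. Point A with $\Lambda\simeq3\times10^{15}$ GeV gives $\Delta m\simeq3.55$ keV, and $|\zeta|\simeq2$–$5$ gives the flux reported in 2014. We do not advocate this choice, since that flux conflicts with later data [2,3].

Finally, $h$ and $\zeta$ can be eliminated among Eqs. (18), (19), (22) and (29):

$$
\tau_0\,{\cal B}(\mu\to3e)=\frac{2\pi\sigma_0\,m_\chi m_\eta^4\,W^2}{\alpha_{\rm em}G_F^2\,m_\mu^4\,(1+r)^2N^2\,\Delta m^4}.\tag{31}
$$

Once $\Delta m$ is measured, $\Lambda$ enters this relation only through the $b$ term of $N$, which makes up 4–12% of $N$ in Table I. At point C the product is $6\times10^{15}$ s. A line with $\tau_0=10^{30}$ s would then imply ${\cal B}(\mu\to3e)=6\times10^{-15}$.

## VII. Conclusions and Discussions

Two Majorana fermions and one charged scalar suffice for a thermal relic that emits an X-ray line with no new small parameter. The splitting scales as $m_\mu^2$, the dipole as $m_em_\mu$, and the $\mu\to3e$ amplitude as $m_e/m_\mu$. This removes the tuned splitting of Ref. [4] and the independent flavor-violating coupling of Ref. [6], and it ties the line to a laboratory measurement.

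The selection rules of Sec. II are exact, while the rates are leading-order results. The line energy relies on assumption (i). Threshold corrections at $\Lambda$ proportional to $K$ would shift $a$ and $b$, but would leave the form of Eqs. (18), (29) and (31) unchanged. Assumption (ii) makes $\zeta\sim1$ typical but does not exclude a small value, so a null search would bound $\zeta$ without ruling out the model. We have not addressed the origin of the lepton mass hierarchy or the usual hierarchy problem of the scalar masses.

If mixing with the tau is allowed, the sums over $\ell$ gain a third term. The Cauchy–Schwarz inequality gives $\sum_\ell y_\ell^2|U_{\ell1}U_{\ell2}|\leq|Y_1||Y_2|$, so the suppression of the dipole persists. The order-one factors and the tau decays in that case remain to be worked out.
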